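\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wn}{\widehat W_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Empirical Monge Problem]{Sharp Rates and Central Limit Theorem\\ for the Empirical Monge Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $1$-Wasserstein distance between samples of size $n$ from two different laws on $\R^d$, $d\geq2$. If some optimal plan gives mass $O(t^\alpha)$ to displacements shorter than $t$, then under a tail condition the error is at most of order $n^{-\gamma}$ up to logarithms, where $\gamma=\min\{\frac12,\frac2{d-1},\frac{1+\alpha}{d+\alpha}\}$. This exponent is optimal. The central limit theorem centered at the true distance holds for all such pairs exactly when $d\leq4$ and $\alpha>d-2$. For absolutely continuous laws with disjoint compact supports and $d\geq6$, the error is always of exact order $n^{-2/(d-1)}$, while the known bound was $n^{-2/d}$. For overlapping Lipschitz densities we obtain a Gaussian limit in the plane under a mild margin condition, and $\sqrt n$-consistency on the three-dimensional cube for positive densities that cross transversally.
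\end{abstract}

\maketitle

\section{Introduction}

Monge's problem asks for the cheapest way to move one distribution of mass onto another when the cost of a move is its length. Its value, the $1$-Wasserstein or earth mover's distance, is a standard tool for comparing probability measures. The geometry of its solutions was worked out by Evans and Gangbo \cite{EG} and by Caffarelli, Feldman and McCann \cite{CFM}: mass travels along a family of non-crossing segments, the transport rays. Klartag \cite{K} developed the resulting decomposition of space into a general localization method.

Aryan and Ghosal \cite{AG} recently applied localization to a perturbation of Monge's problem, its entropic regularization; see also Nutz and Zhong \cite{NZ}. Their guiding observation is that the excess cost of a move vanishes along a ray and grows quadratically across it. The effect of a small perturbation is therefore decided in thin tubes around the rays, by a quadratic problem in $d-1$ variables.

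In statistics the perturbation is of another kind. The two laws are known only through samples, and their distance is estimated by the distance between the empirical measures. When the laws coincide, the error is typically of order $n^{-1/d}$ for $d\geq3$ and $\sqrt{\log n/n}$ for $d=2$ \cite{Du,AKT}. A confidence interval for a nonzero distance requires a theory for laws that differ.

This raises two questions. How fast does the empirical $1$-Wasserstein distance converge when the laws differ? When does it satisfy a central limit theorem centered at the true distance? To our knowledge, for absolutely continuous laws in dimension $d\geq2$ the answers were known only for disjoint supports and $d\leq3$. For overlapping densities we know of no earlier general bound that improves on the rate for equal laws, even in the plane. We answer both questions by localizing around transport rays.

Let $d\geq2$, and let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments. Write $\Gamma(\mu,\nu)$ for the set of their couplings and $\cL$ for the set of $1$-Lipschitz functions on $\R^d$ that vanish at the origin. Then
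\begin{equation}\label{eq:W}
W=W(\mu,\nu):=\min_{\pi\in\Gamma(\mu,\nu)}\int\|x-y\|\dd\pi(x,y)=\max_{v\in\cL}\int v\dd(\mu-\nu),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. Let $\cS\subset\cL$ be the set of maximizers, the Kantorovich potentials. Let $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$ be independent, with empirical measures $\mu_n$ and $\nu_n$. The estimator and its bias are
\[
\Wn:=W(\mu_n,\nu_n),\qquad b_n:=\E\Wn-W\geq0.
\]

Our main theorem uses one hypothesis, which limits the mass that travels only a short distance. For $\alpha>0$, we say that $(\mu,\nu)$ satisfies \eqref{eq:M} if there are an optimal plan $\pi$ and a constant $A$ such that
\begin{equation}\label{eq:M}
\int_{\{\|x-y\|\leq t\}}(1+\|x\|)^{d+3}\dd\pi(x,y)\leq A\min\{1,t^\alpha\}\qquad\text{for all }t>0.\tag{$\mathrm M_\alpha$}
\end{equation}
If $\mu$ has compact support, this just says that $\pi(\|x-y\|\leq t)=O(t^\alpha)$. No regularity is required of the laws or of the potentials.

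\begin{theorem}\label{thm:main}
Suppose that $(\mu,\nu)$ satisfies \eqref{eq:M}. Let
\[
\gamma:=\min\Big\{\frac12,\ \frac2{d-1},\ \frac{1+\alpha}{d+\alpha}\Big\},
\]
and let $\iota+1$ be the number of these three entries that equal $\gamma$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $\E|\Wn-W|\leq Cn^{-\gamma}(\log n)^{\iota}$ for all $n\geq2$.
\item[(b)] If $d\leq4$ and $\alpha>d-2$, then
\begin{equation}\label{eq:CLT}
\sqrt n\,(\Wn-W)\ \Longrightarrow\ \max_{v\in\cS}\mathbb G(v),
\end{equation}
where $\mathbb G$ is a continuous centered Gaussian process on $\cS$ with covariance $\Cov_\mu(v,v')+\Cov_\nu(v,v')$. If moreover $\mu$ is equivalent to Lebesgue measure on a connected open set, the limit is $N(0,\Var_\mu u+\Var_\nu u)$ for any $u\in\cS$.
\end{enumerate}
\end{theorem}

Neither the exponent nor the two restrictions in (b) can be improved.

\begin{theorem}\label{thm:lower}
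The following bounds hold for all $n\geq2$, with $c>0$ independent of $n$.
\begin{enumerate}
\item[(a)] For every pair of absolutely continuous laws, $b_n\geq c\,n^{-2/(d-1)}$. In particular, if $d\geq5$, then $\sqrt n(\Wn-W)$ does not converge to a centered law.
\item[(b)] For every $\alpha>0$ there is a compactly supported pair satisfying \eqref{eq:M} for which $b_n\geq c\,(n\log^2n)^{-(1+\alpha)/(d+\alpha)}$. If $\alpha\leq d-2$, then $\sqrt n(\Wn-W)$ is not tight for this pair.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:examples}
Laws with disjoint compact supports satisfy \eqref{eq:M} for every $\alpha$. Next, let $\mu$ have a bounded density and a finite moment of order $d+3$, and let $\nu\neq\mu$ be its image under $x\mapsto sx+m$ with $s>0$. This map is optimal: a potential is linear if $s=1$, and is $\pm\|x-x_0\|$ up to a constant otherwise, where $x_0$ is the fixed point. Hence \eqref{eq:M} holds with $\alpha=d$.

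For absolutely continuous pairs of either kind, the two theorems give
\[
\E|\Wn-W|\asymp n^{-2/(d-1)}\qquad(d\geq6).
\]
For instance, two distinct isotropic Gaussian laws have a centered Gaussian limit in \eqref{eq:CLT} if and only if $d\leq4$. For $d=5$ our upper and lower bounds differ by a factor $\log n$.
\end{remark}

The last theorem has hypotheses on the densities alone. Put $h_n:=n^{-1/d}$ for $d\geq3$ and $h_n:=\sqrt{\log n/n}$ for $d=2$.

\begin{theorem}\label{thm:dens}
Let $\Omega\subset\R^d$ be closed and convex, possibly $\R^d$ itself. Let $\mu,\nu$ be carried by $\Omega$, with densities $p,q$ that are bounded and Lipschitz on $\Omega$. Suppose that for some $\kappa\in(0,1]$,
\begin{equation}\label{eq:margin}
\mu(|p-q|\leq t)\leq At^\kappa\qquad\text{for all }t>0.
\end{equation}
\begin{enumerate}
\item[(a)] If $d=2$, $p>0$ a.e.\ on $\Omega$, and $\mu$ has a finite sixth moment, then for any $u\in\cS$,
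\[
\sqrt n\,(\Wn-W)\ \Longrightarrow\ N(0,\Var_\mu u+\Var_\nu u).
\]
\item[(b)] If $\Omega=[0,1]^d$ and $\min_\Omega p>0$, then $b_n\leq Ch_n^{1+\kappa/2}$. In particular, $\E|\Wn-W|\leq Cn^{-1/2}$ when $d=3$ and $\kappa=1$.
\item[(c)] For $d\geq3$ and $\kappa=1$, the order of the bound in \textup{(b)} is attained by $p=1$, $q=1-x_1+\frac32x_1^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
On the cube, \eqref{eq:margin} holds with $\kappa=1$ if $p-q$ is $C^1$ and its gradient does not vanish on $\{p=q\}$. It holds with some $\kappa>0$ for any two distinct nondegenerate Gaussian laws. Indeed,
\[
\mu(|p-q|\leq t)\leq\mu(p\leq\sqrt t)+\mu(|q/p-1|\leq\sqrt t),
\]
and $\log(q/p)$ is a nonzero polynomial. Thus (a) covers all such pairs in the plane. By (c), it does not extend to $d=3$ without a further hypothesis; Remark~\ref{rem:series} gives a sufficient one.
\end{remark}

\subsection{Proof Sketch}
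Fix $u\in\cS$ and consider the excess cost $I(x,y)=\|x-y\|-u(x)+u(y)\geq0$. Up to a sum of independent variables, $\Wn$ is the cost of the best matching of the two samples for $I$. Since $I$ is quadratic across rays, the set $\{I\leq\varepsilon\}$ consists of tubes of radius $\sqrt\varepsilon$ and has volume of order $\varepsilon^{(d-1)/2}$. In \cite{AG}, $\varepsilon$ is the regularization parameter. Here it is fixed by the requirement that a tube contain a sample point, which gives $\varepsilon\approx n^{-2/(d-1)}$. This is the content of Theorem~\ref{thm:lower}(a).

For the upper bound, the class $\cL$ is too large for a direct use of empirical process theory. We use instead that for every $v\in\cL$, the difference $w=v-u$ is monotone along each ray. On a transported segment $[x,y]$ of length about $\ell$, we choose a point $z$ on a grid of hyperplanes with spacing of order $\ell$. We then build a semiconcave regularization $v^\ell$ of $v$ such that
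\[
w(x)\leq v^\ell(z)-u(z)\leq w(y).
\]
The first inequality is applied to the sample from $\mu$, and the second to the sample from $\nu$. The middle term has the same expectation for both samples, so the regularization creates no bias. It depends on $v$ only through a semiconcave function of $d-1$ variables. Such functions have metric entropy of order $\varepsilon^{-(d-1)/2}$, which produces the exponent $2/(d-1)$ and the threshold $d\leq4$. Summing over dyadic values of $\ell$ produces the third entry of $\gamma$.

For Theorem~\ref{thm:dens}, we restrict the two laws to each ray. The monotone rearrangement moves a point by a definite amount unless the point is close to $\{p=q\}$ or to an end of its ray. The concavity of the ray densities shows that few points are close to an end.

\subsection{Background}
For equal laws, the rates go back to Dudley \cite{Du} and to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Fournier and Guillin \cite{FG} gave general bounds by dyadic decomposition, a device that we also use. Leading constants are studied in \cite{AST,GT} and, for all power costs on the two-dimensional torus, in \cite{AGGT}.

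Faster rates between different laws were found by Chizat, Roussillon, L\'eger, Vialard and Peyr\'e \cite{CRLVP} for the quadratic cost; see also \cite{Xu} for recent work on that cost. The closest earlier result on rates is due to Manole and Niles-Weed \cite{MNW}, who proved the bound $n^{-2/d}$, $d\geq5$, for smooth costs. For the distance cost their results give $n^{-2/d}$ when the supports are compact and disjoint, and $n^{-1/d}$ in general. The use of semiconcavity together with Bronshtein's entropy bound \cite{Br} comes from \cite{CRLVP,MNW}. Hundrieser, Staudt and Munk \cite{HSM} showed that the rate adapts to the lower-dimensional of the two marginals. In our setting both marginals may be full-dimensional, and the lower-dimensional object is a cross-section of the rays.

Limit laws centered at $W$ are known on the line \cite{BGM} and on finite spaces \cite{SM}. The closest earlier result is that of Hundrieser, Klatt, Munk and Staudt \cite{HKMS}. They obtain limits of the form \eqref{eq:CLT} when the dual classes are Donsker, which covers a sufficiently low-dimensional marginal, and disjoint compact supports for $d\leq3$. For overlapping densities and $d\geq2$, the dual class is not Donsker. Central limit theorems centered at the expectation hold in all dimensions for strictly convex costs \cite{BL,BGL}, but they do not control the bias. We refer to \cite{Survey} for a survey. Conditions such as \eqref{eq:margin} were introduced in classification by Mammen and Tsybakov \cite{MT}.

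From \cite{AG} we take the idea of localizing around rays and using the quadratic transverse behavior of $I$. None of the results of that paper is used in our proofs.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} collects facts on duality and transport rays. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:dens} treats overlapping densities. Section~\ref{sec:aux} contains a maximal inequality and a volume estimate.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n\geq2$. The constants $c,C>0$ may depend on $d$, on the two laws and on the fixed exponents, but not on $n$. We write $|E|$ for the Lebesgue measure of $E$, $Pg$ for $\int g\dd P$, and $\mathcal N(\varepsilon,\mathcal G)$ for the $\varepsilon$-covering number of a class $\mathcal G$ in the supremum norm.

\subsection{Dual Formulation}
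Equip $\cL$ with the metric
\[
\varrho(v,v'):=\sup_x\frac{|v(x)-v'(x)|}{(1+\|x\|)^2}.
\]
By the Arzel\`a--Ascoli theorem, $\cL$ is compact. The map $v\mapsto\int v\dd(\mu-\nu)$ is continuous, so $\cS$ is nonempty and compact. Given $u\in\cS$, set $I(x,y):=\|x-y\|-u(x)+u(y)$. The primal and dual forms of $\Wn$ give $\Wn=\int u\dd(\mu_n-\nu_n)+R_n$, where
\begin{equation}\label{eq:R}
R_n=\min_\sigma\frac1n\sum_{j=1}^nI(X_{\sigma(j)},Y_j)=\max_{v\in\cL}\int(v-u)\dd(\mu_n-\nu_n),\qquad\E R_n=b_n.
\end{equation}
The minimum is over permutations of $\{1,\dots,n\}$.

\begin{lemma}\label{lem:var}
We have $b_n\leq\E|\Wn-W|\leq b_n+Cn^{-1/2}$. If $\sqrt n(\Wn-W)$ is tight, then $\sqrt n\,b_n$ is bounded. If it converges in law to $Z$, then $\sqrt n\,b_n\to\E Z$.
\end{lemma}
\begin{proof}
Moving one sample point by a distance $r$ changes $\Wn$ by at most $r/n$. As in \cite{BL}, the Efron--Stein inequality gives $\Var\Wn\leq C/n$. The first two claims follow. In the last case, $\sqrt n(\Wn-W)$ is therefore bounded in $L^2$, hence uniformly integrable.
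\end{proof}

\subsection{Transport Rays}
The function $I$ is nonnegative, is $2$-Lipschitz in each variable, and satisfies $I(x,y)\leq I(x,z)+I(z,y)$. A coupling is optimal if and only if $I$ vanishes on its support, whichever $u\in\cS$ is chosen. If $I(x,y)=0$, then
\begin{equation}\label{eq:ray}
u(z)=u(x)-\|x-z\|=u(y)+\|z-y\|\qquad\text{for }z\in[x,y].
\end{equation}
A transport ray is a maximal segment of positive length, possibly unbounded, along which $u$ decreases at unit speed. If $I(x,y)=0$ and one of the two points is interior to a ray, then both lie on that ray, by the equality case of the triangle inequality.

\subsection{Restriction of Measures to Transport Rays}\label{sec:needles}
The next result is needed only in Section~\ref{sec:dens}. It is the Euclidean case of Klartag's localization theorem; see also \cite{EG,CFM}.

\begin{lemma}[\cite{K}]\label{lem:needle}
Let $\Omega\subset\R^d$ be closed and convex, and let $\mu,\nu$ have densities $p,q$ carried by $\Omega$. There is $u\in\cS$ with the following properties. Let $(\cR_\xi)_{\xi\in\Xi}$ be the relative interiors of its transport rays in the interior of $\Omega$, and let $T_0$ be the rest of $\Omega$. Identify $\cR_\xi$ with an interval $(t_\xi^-,t_\xi^+)$ through the arclength coordinate $t=-u$.
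\begin{enumerate}
\item The endpoints of the rays form a Lebesgue null set, and $p=q$ a.e.\ on $T_0$.
\item Lebesgue measure on $\Omega\setminus T_0$ has a disintegration $\int_\Xi(J_\xi(t)\dd t)\,\mathfrak q(\mathrm d\xi)$, where $J_\xi^{1/(d-1)}$ is positive and concave on $\cR_\xi$ for $\mathfrak q$-a.e.\ $\xi$.
\item For $\mathfrak q$-a.e.\ $\xi$, the measures $pJ_\xi\dd t$ and $qJ_\xi\dd t$ on $\cR_\xi$ have the same finite mass.
\end{enumerate}
\end{lemma}

For a measurable $\Xi'\subset\Xi$ and $r\in\mathbb Q$, let $E=\{u>r\}\cap\bigcup_{\xi\in\Xi'}\cR_\xi$. Under an optimal plan, almost every pair $(x,y)$ with $y\in E$ has $x\in E$. Hence $\nu(E)\leq\mu(E)$. Since $\Xi'$ and $r$ are arbitrary, for $\mathfrak q$-a.e.\ $\xi$ we have
\begin{equation}\label{eq:flux}
F_\xi(t):=\int_{t_\xi^-}^t(p-q)J_\xi\geq0\qquad\text{for all }t\in\cR_\xi.
\end{equation}
Let $T$ be the identity on $T_0$, and on each $\cR_\xi$ let it be the nondecreasing rearrangement of $pJ_\xi\dd t$ onto $qJ_\xi\dd t$. Then $T_\#\mu=\nu$. By \eqref{eq:flux}, at $\mu$-almost every point of the rays,
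\begin{equation}\label{eq:T}
T(t)\geq t,\qquad F_\xi(t)=\int_t^{T(t)}qJ_\xi.
\end{equation}
In particular $I(x,T(x))=0$ for $\mu$-a.e.\ $x$, so $T$ is optimal.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $u\in\cS$ and a plan $\pi$ as in \eqref{eq:M}. The set $\Sigma:=\{(x,y)\in\spt\pi:x\neq y\}$ has full $\pi$-measure. Let $\cD_k$ be the family of half-open dyadic cubes of side $2^{-k}$, and let $c_Q$ be the center of $Q$. For $Q\in\cD_k$, define
\[
E_Q:=\begin{cases}\{(x,y)\in\Sigma:x\in Q\},&k=0,\\ \{(x,y)\in\Sigma:x\in Q,\ \|x-y\|\leq2^{-k}\},&k\geq1,\end{cases}
\qquad a_Q:=\pi(E_Q).
\]
The theorem rests on the following localization lemma.

\begin{lemma}\label{lem:main}
For every $v\in\cL$ there are Borel functions $\phi_v$ and $g_Q^v$ on $\Sigma$ with the following properties, where $w:=v-u$.
\begin{enumerate}
\item[(i)] $w(x)\leq\phi_v(x,y)\leq w(y)$ for all $(x,y)\in\Sigma$.
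\item[(ii)] Each $g_Q^v$ vanishes outside $E_Q$, and
\[
\phi_v=\sum_{Q\in\cD_0}w(c_Q)\one_{E_Q}+\sum_{k\geq0}2^{-k}\sum_{Q\in\cD_k}g_Q^v .
\]
\item[(iii)] There is $K=K(d)$ such that each class $\mathcal G_Q:=\{g_Q^v:v\in\cL\}$ is uniformly bounded by $K$ and satisfies $\log\mathcal N(\varepsilon,\mathcal G_Q)\leq K\varepsilon^{-(d-1)/2}$ for all $\varepsilon>0$. Moreover, $\|g_Q^v-g_Q^{v'}\|_\infty\leq C_Q\,\varrho(v,v')$ for some $C_Q<\infty$.
\end{enumerate}
\end{lemma}

We first deduce the theorem, and prove the lemma in Section~\ref{sec:lemma}.

\smallskip
\noindent\textbf{Proof of (a).}
We may realize the samples through $2n$ independent pairs $(X_i,\tilde Y_i)$ and $(\tilde X_j,Y_j)$ with law $\pi$. Let $P_n$ and $P_n'$ be the empirical measures of the first and second family, and set
\[
\mathbb Z_n(v):=\sqrt n\,(P_n-P_n')\phi_v .
\]
By (i), $\mu_nw\leq P_n\phi_v$ and $\nu_nw\geq P_n'\phi_v$. If $v\in\cS$, then $w(x)=w(y)$ on $\Sigma$, so both are equalities. Thus, almost surely,
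\begin{equation}\label{eq:key}
\sqrt n\int(v-u)\dd(\mu_n-\nu_n)\leq\mathbb Z_n(v)\quad\text{for all }v\in\cL,\text{ with equality for }v\in\cS.
\end{equation}
In particular, \eqref{eq:R} gives $b_n\leq n^{-1/2}\,\E\sup_{\cL}\mathbb Z_n$.

Let $\omega_Q:=(1+\|c_Q\|)^{d+3}$. Condition \eqref{eq:M} gives $\sum_{Q\in\cD_k}a_Q\omega_Q\leq C2^{-k\alpha}$ for all $k\geq0$. Also $\sum_{Q\in\cD_k}\omega_Q^{-1}\leq C2^{kd}$. For $0\leq\beta\leq\frac12$ we have $a_Q^{1-\beta}\leq(a_Q\omega_Q)^{1-\beta}\omega_Q^{-\beta}$. H\"older's inequality therefore yields
\begin{equation}\label{eq:holder}
\sum_{Q\in\cD_k}a_Q^{1-\beta}\leq C\,2^{-k\alpha}\,2^{k(d+\alpha)\beta},\qquad\sum_{Q\in\cD_0}\|c_Q\|\sqrt{a_Q}<\infty,
\end{equation}
where the second bound uses $\sum_{Q\in\cD_0}\|c_Q\|^2\omega_Q^{-1}<\infty$.

Since $|w(c_Q)|\leq2\|c_Q\|$ and $\E|(P_n-P_n')(E_Q)|\leq\sqrt{2a_Q/n}$, the first sum in (ii) contributes at most $Cn^{-1/2}$ to the bound on $b_n$. For the second sum, let $0<\beta\leq\beta_d:=\min\{\frac12,\frac2{d-1}\}$. At each level $k$, apply Lemma~\ref{lem:max} and \eqref{eq:holder} with whichever of the exponents $0$ and $\beta$ gives the better bound. With $\theta:=\frac{1+\alpha}{d+\alpha}$ and $t_k:=2^{k(d+\alpha)}$, we obtain
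\begin{equation}\label{eq:sum}
b_n\leq Cn^{-1/2}+C\sum_{k\geq0}t_k^{-\theta}\min\{1,(t_k/n)^\beta\},
\end{equation}
with an extra factor $\log n$ if $d=5$ and $\beta=\frac12$. The series is $O(n^{-\min\{\beta,\theta\}})$ if $\beta\neq\theta$, and $O(n^{-\theta}\log n)$ if $\beta=\theta$. If $d=5$ and $\theta<\frac12$, take $\beta\in(\theta,\frac12)$. In all other cases take $\beta=\beta_d$. This gives $b_n\leq Cn^{-\gamma}(\log n)^\iota$, and Lemma~\ref{lem:var} proves (a).

\smallskip
\noindent\textbf{Proof of (b).}
Since $\alpha>d-2$, the bound \eqref{eq:holder} with $\beta=\frac12$ gives
\begin{equation}\label{eq:series}
\sum_{k\geq0}2^{-k}\sum_{Q\in\cD_k}\sqrt{a_Q}<\infty.
\end{equation}
Let $\Delta_n(\eta):=\sup\{|\mathbb Z_n(v)-\mathbb Z_n(v')|:v,v'\in\cL,\ \varrho(v,v')\leq\eta\}$. The differences $g_Q^v-g_Q^{v'}$ satisfy the entropy bound in (iii) with a larger dimensional constant. The second part of Lemma~\ref{lem:max} gives
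\begin{align*}
\E\Delta_n(\eta)&\leq C\sum_{Q\in\cD_0}\min\{\|c_Q\|,(1+\|c_Q\|)^2\eta\}\sqrt{a_Q}\\
&\quad+C\sum_{k\geq0}2^{-k}\sum_{Q\in\cD_k}\min\{1,C_Q\eta\}^{(5-d)/4}\sqrt{a_Q}.
\end{align*}
By \eqref{eq:holder}, \eqref{eq:series} and dominated convergence,
\begin{equation}\label{eq:equi}
\lim_{\eta\to0}\ \sup_n\ \E\Delta_n(\eta)=0.
\end{equation}

Put $\mathbb G_n(v):=\sqrt n\int v\dd(\mu_n-\mu-\nu_n+\nu)$. By \eqref{eq:key},
\begin{equation}\label{eq:key2}
\sqrt n\Big(\int v\dd(\mu_n-\nu_n)-W\Big)\leq\mathbb G_n(u)+\mathbb Z_n(v)\qquad(v\in\cL),
\end{equation}
and for $v\in\cS$ both sides equal $\mathbb G_n(v)$. The empirical dual functional converges almost surely to the true one, uniformly on $\cL$, because $W(\mu_n,\mu)+W(\nu_n,\nu)\to0$. Fix $\eta>0$. By compactness of $\cL$, with probability tending to one every empirical maximizer lies within distance $\eta$ of $\cS$. On this event, \eqref{eq:key2} gives
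\[
0\leq\sqrt n\,(\Wn-W)-\max_{\cS}\mathbb G_n\leq\Delta_n(\eta).
\]
By \eqref{eq:equi}, the middle expression tends to zero in probability. On $\cS$ the processes $\mathbb G_n$ and $\mathbb Z_n$ have the same increments. Hence \eqref{eq:equi} and the finite-dimensional central limit theorem imply that $\mathbb G_n\Rightarrow\mathbb G$ in $C(\cS)$. This proves \eqref{eq:CLT}.

Finally, suppose that $\mu$ is equivalent to Lebesgue measure on a connected open set $U$, and let $v\in\cS$. For $\pi$-a.e.\ $(x,y)$, both $u$ and $v$ are differentiable at $x$. By \eqref{eq:ray}, both gradients equal $(x-y)/\|x-y\|$. So $w=v-u$ is constant on $U$. Since $w(x)=w(y)$ on $\Sigma$, it equals the same constant on $\spt\mu\cup\spt\nu$. Thus $\mathbb G_n(v)=\mathbb G_n(u)$ for all $v\in\cS$, and the limit is the stated Gaussian law.\qed

\begin{remark}\label{rem:series}
The proof of (b) uses only that $d\leq4$, that $\mu$ has a finite moment of order $d+3$, and that some optimal plan with no mass on the diagonal satisfies \eqref{eq:series}. This is weaker than \eqref{eq:M} with $\alpha>d-2$. For example, take $p=1$ and $q=\frac12+x_1$ on $[0,1]^d$. The monotone rearrangement in the first coordinate is optimal, and moves $x$ by at least $\frac13x_1(1-x_1)$. The $k$-th term of \eqref{eq:series} is then $O(2^{-k}2^{k(d-1)}2^{-kd/2})$, so the Gaussian limit holds for $d\leq3$.

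Replacing $P_n'$ by $\pi$ in the proof gives Theorem~\ref{thm:main} for the one-sample distance $W(\mu_n,\nu)$, with covariance $\Cov_\mu$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}
We begin with the regularization. For $\ell>0$ and $v\in\cL$, let
\[
\psi_\ell(z):=\begin{cases}\|z\|,&\|z\|\geq\ell,\\[2pt] \dfrac{\ell^2+\|z\|^2}{2\ell},&\|z\|<\ell,\end{cases}
\qquad v^\ell(z):=\inf_{y\in\R^d}\{v(y)+\psi_\ell(z-y)\}.
\]
We have $\|z\|\leq\psi_\ell(z)\leq\|z\|+\ell/2$. The gradient of $\psi_\ell$ at $z$ is the projection of $z/\ell$ onto the unit ball, so it has norm at most one and is $\ell^{-1}$-Lipschitz. Consequently,
\begin{equation}\label{eq:reg}
v\leq v^\ell\leq v+\frac\ell2,\qquad v^\ell\text{ is $1$-Lipschitz},\qquad v^\ell-\frac{\|\cdot\|^2}{2\ell}\text{ is concave}.
\end{equation}
The infimum may be restricted to $\|y-z\|\leq\ell$. Indeed, moving a more distant $y$ straight towards $z$, until it is at distance $\ell$, does not increase $v(y)+\|z-y\|$.

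Next we choose a point on each transported segment. For $k\geq0$, let $\ell_k:=2^{-k-2}$ and let $H_k$ be the union of the hyperplanes $\{z_i=j\ell_k/\sqrt d\}$, for $1\leq i\leq d$ and $j\in\mathbb Z$. Every closed segment of length $\ell_k$ meets $H_k$, since some coordinate varies along it by at least $\ell_k/\sqrt d$. For $(x,y)\in\Sigma$, let $k=k(x,y)$ be the least integer $k\geq0$ with $\|x-y\|>2^{-k-1}$. Let $z=z(x,y)$ be the first point of $H_k$ on the segment from $x$ to $y$. Then
\[
\|x-z\|\leq\ell_k<\|z-y\|.
\]
Define
\[
\phi_v(x,y):=v^{\ell_k}(z)-u(z).
\]
By \eqref{eq:reg}, and because $\psi_{\ell_k}(z-y)=\|z-y\|$,
\[
v(x)-\|x-z\|\leq v(z)\leq v^{\ell_k}(z)\leq v(y)+\|z-y\|.
\]
Subtracting \eqref{eq:ray} proves (i).

For $Q\in\cD_k$, note that $E_Q=\{(x,y)\in\Sigma:x\in Q,\ k(x,y)\geq k\}$. Let $E_Q'$ be the subset where $k(x,y)=k$. Let $\hat Q$ be the dyadic parent of $Q$ if $k\geq1$, and let $\hat Q:=Q$ if $k=0$. Set
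\[
g_Q^v:=2^k\big(w(c_Q)-w(c_{\hat Q})\big)\one_{E_Q}+2^k\big(\phi_v-w(c_Q)\big)\one_{E_Q'}.
\]
At each point of $\Sigma$, the sum in (ii) is finite and telescopes to $\phi_v$. This proves (ii).

It remains to prove (iii). The first term of $g_Q^v$ is a fixed indicator times a number bounded by a dimensional constant. On $E_Q'$, write $z=c_Q+2^{-k}\zeta$. Then $\zeta\in[-1,1]^d$, and $\zeta$ lies on one of at most $C(d)$ sections of this cube by hyperplanes parallel to the coordinate hyperplanes. Neither $\zeta$ nor these sections depend on $v$. The second term of $g_Q^v$ equals
\[
V(\zeta)+\Big[2\|\zeta\|^2-2^k\big(u(z)-u(c_Q)\big)\Big],\qquad
V(\zeta):=2^k\big(v^{\ell_k}(c_Q+2^{-k}\zeta)-v(c_Q)\big)-2\|\zeta\|^2 .
\]
The bracket is bounded by $C(d)$ and does not depend on $v$. By \eqref{eq:reg}, $V$ is concave on $[-1,1]^d$, with supremum norm and Lipschitz constant at most $C(d)$.

Bronshtein's theorem (\cite{Br}; see \cite[Corollary 2.7.10]{VW}) states that the concave functions on $[-1,1]^m$ with supremum norm and Lipschitz constant at most $L$ have $\varepsilon$-entropy at most $C(m,L)\varepsilon^{-m/2}$ in the supremum norm. Applying it with $m=d-1$ on each section gives the entropy bound. The first term of $g_Q^v$ adds only $O(\log(1+1/\varepsilon))$. Finally, $|g_Q^v-g_Q^{v'}|$ is at most $2^{k+2}$ times the supremum of $|v-v'|$ on a fixed bounded neighborhood of $Q$. This proves (iii).\qed

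\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
\noindent\textbf{Proof of (a).}
Let $p,q$ be the densities, and fix $u\in\cS$. Choose $M$ so large that the sets $G:=\{\|x\|\leq M,\ p(x)\leq M\}$ and $G':=\{\|y\|\leq M,\ q(y)\leq M\}$ satisfy $\mu(G),\nu(G')\geq\frac78$. In any matching of the samples, the number of matched pairs with $I\leq\varepsilon$ is at most
\[
N:=\#\{i:X_i\notin G\}+\#\{j:Y_j\notin G'\}+\#\{(i,j):X_i\in G,\ Y_j\in G',\ I(X_i,Y_j)\leq\varepsilon\}.
\]
By Lemma~\ref{lem:volume}, $\E N\leq n/4+Cn^2\varepsilon^{(d-1)/2}$. This is at most $n/2$ if $\varepsilon=cn^{-2/(d-1)}$ with $c$ small. By \eqref{eq:R}, $R_n\geq\varepsilon(1-N/n)$, so $b_n\geq\varepsilon/2$. For $d\geq5$ we get $\liminf\sqrt n\,b_n>0$, and Lemma~\ref{lem:var} excludes a centered limit.

\smallskip
\noindent\textbf{Proof of (b).}
For $k\geq4$, take a translate of $[0,k^{-2}]\times[0,1]^{d-1}$, and stack these slabs in a bounded set with disjoint interiors. The $k$-th slab contains
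\[
N_k:=\lfloor2^kk^{-2}\rfloor\,2^{k(d-1)}\asymp k^{-2}2^{kd}
\]
cubes of side $2^{-k}$ with disjoint interiors. For each such cube $B$, let $x_B$ be its center, let $r_B:=2^{-k-2}$, and let $y_B:=x_B+r_Be_1$. Let $\pi$ give mass $m_k:=c_02^{-k\alpha}/N_k$ to $(x_B,y_B)$, where $c_0$ makes the total mass one. Let $\mu,\nu$ be the marginals of $\pi$.

The function $u:=\sum_B(r_B-\|\cdot-x_B\|)_+$ is $1$-Lipschitz, and $u(x_B)-u(y_B)=r_B$. So $\pi$ is optimal, and it satisfies \eqref{eq:M}. Define $v$ by the same formula, with $2r_B$ in place of $r_B$ for those cubes where $\mu_n\{x_B\}>\nu_n\{y_B\}$. Then $v$ is $1$-Lipschitz, and $v-u=r_B$ at both $x_B$ and $y_B$ in these cubes. Additive constants play no role in \eqref{eq:R}, so
\[
R_n\geq\sum_Br_B\big(\mu_n\{x_B\}-\nu_n\{y_B\}\big)_+ .
\]
Let $S$ be the difference of two independent $\mathrm{Bin}(n,m)$ variables, with $m\leq\frac12$. It is symmetric, $\E S^2=s:=2nm(1-m)$, and $\E S^4\leq s+3s^2$. Hence
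\[
2\,\E S_+=\E|S|\geq(\E S^2)^{3/2}(\E S^4)^{-1/2}\geq c\min\{nm,\sqrt{nm}\}.
\]
It follows that
\begin{equation}\label{eq:dipoles}
b_n\geq c\sum_{k\geq4}2^{-k}N_k\min\big\{m_k,\sqrt{m_k/n}\big\}.
\end{equation}
Since $m_k\asymp k^22^{-k(d+\alpha)}$, the first $k$ with $m_k\leq1/n$ satisfies $2^{k(d+\alpha)}\asymp n\log^2n$. Its term in \eqref{eq:dipoles} is $c_02^{-k(1+\alpha)}$, which gives the stated bound. The terms with $m_k\geq1/n$ give
\[
\liminf_{n\to\infty}\sqrt n\,b_n\geq c\sum_{k\geq4}k^{-1}2^{k(d-2-\alpha)/2}.
\]
This is infinite when $\alpha\leq d-2$, and Lemma~\ref{lem:var} excludes tightness.\qed

\section{Limit Theory for Overlapping Densities}\label{sec:dens}
In this section we prove Theorem~\ref{thm:dens}. Put $f:=p-q$, and choose $\Lambda\geq1$ bounding $p$, $q$ and the Lipschitz constant of $f$ on $\Omega$. Take $u$ and $T$ as in Section~\ref{sec:needles}. For $x\in\cR_\xi$, let $\tau(x)\in(0,\infty]$ be the distance from $x$ to the nearer end of $\cR_\xi$, and define
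\[
\lambda(x):=\min\{\|T(x)-x\|,\tau(x)\}.
\]
On $T_0$, set $\lambda:=0$. We state two lemmas, deduce the theorem from them, and then prove them.

\begin{lemma}\label{lem:short}
There is $C=C(d,\Lambda)$ such that, for all $s>0$ and $\delta\geq C\sqrt s$,
\[
\mu(\lambda\leq s)\leq\mu(|f|\leq\delta)+Cs\int_{\{|f|\geq\delta/2\}}f^{-2}\dd x .
\]
\end{lemma}

\begin{lemma}\label{lem:match}
If $\Omega=[0,1]^d$ and $\min_\Omega p>0$, then
\[
b_n\leq Ch_n\int\min\{1,h_n/\lambda\}\dd\mu .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
(a) Since $\int|f|\leq2$, the integral in Lemma~\ref{lem:short} is at most $16\delta^{-3}$. For small $s$, take $\delta=s^{1/4}$ to get $\mu(\lambda\leq s)\leq Cs^{\kappa/4}$. By H\"older's inequality and the sixth moment, the plan $(\mathrm{Id},T)_\#\mu$ satisfies \eqref{eq:M} with $\alpha=\kappa/24>0=d-2$. Now apply Theorem~\ref{thm:main}(b).

\smallskip
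(b) Since $p$ is bounded below, \eqref{eq:margin} gives $|\{x\in\Omega:|f|\leq t\}|\leq Ct^\kappa$. The integral in Lemma~\ref{lem:short} is then at most $C\delta^{\kappa-2}$. Taking $\delta=C\sqrt s$ gives $\mu(\lambda\leq s)\leq Cs^{\kappa/2}$. Therefore
\[
\int\min\{1,h_n/\lambda\}\dd\mu=\int_0^1\mu(\lambda<h_n/t)\dd t\leq Ch_n^{\kappa/2}.
\]
Lemmas~\ref{lem:match} and~\ref{lem:var} prove (b).

\smallskip
(c) Here $f(x)=F'(x_1)$ with $F(t)=\frac12t^2(1-t)\geq0$. The zeros of $F'$ are simple, so \eqref{eq:margin} holds with $\kappa=1$. For Lipschitz $v$,
\[
\int v\dd(\mu-\nu)=-\int_\Omega\partial_1v(x)\,F(x_1)\dd x .
\]
Hence $W=\int_0^1F$. For $s\in(0,1)$, let
\[
v_0(x):=-\max\{x_1,s\},\qquad v_1(x):=\min\big\{\dist(x,\{Y_1,\dots,Y_n\}),\,(s-x_1)_+\big\}.
\]
The sum $v_0+v_1$ is $1$-Lipschitz, because $v_0$ is constant on $\{x_1\leq s\}$ and $v_1$ vanishes on $\{x_1\geq s\}$. We have $\int v_0\dd(\mu-\nu)=\int_s^1F\geq W-s^3$, and $\int v_1\dd\nu_n=0$.

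For a small $c>0$, a given ball of radius $ch_n$ contains no $Y_j$ with probability at least $\frac12$. If $s\geq2ch_n$, then $\E v_1(x)\geq ch_n/2$ whenever $x_1\leq s/2$. Using $v_0+v_1$ in the dual problem for $\Wn$, and the independence of the samples, we obtain
\[
b_n\geq ch_ns/4-s^3 .
\]
For large $n$ we may take $s=\sqrt{ch_n/8}$. This gives $b_n\geq(ch_n/8)^{3/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:short}}
We first show that $\mu$-almost everywhere on the rays where $f\neq0$,
\begin{equation}\label{eq:lambda}
\lambda\geq c_1|f|\min\{\tau,|f|\},\qquad c_1=c_1(d,\Lambda)>0.
\end{equation}
Fix a ray, drop the index $\xi$, and consider a point $t$ of it. Since $J^{1/(d-1)}$ is positive and concave,
\[
2^{1-d}J(t)\leq J(t')\leq2^{d-1}J(t)\qquad\text{for }|t'-t|\leq\tau(t)/2 .
\]
Let $r:=\min\{\tau(t)/2,|f(t)|/(2\Lambda)\}$. On $[t-r,t+r]$, the function $f$ has constant sign and $|f|\geq|f(t)|/2$. By \eqref{eq:flux}, $F(t)\geq F(t)-F(t\pm r)$. Use the minus sign if $f(t)>0$, and the plus sign if $f(t)<0$. In both cases,
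\[
F(t)\geq2^{-d}\,r\,|f(t)|\,J(t).
\]
If $T(t)-t\leq\tau(t)/2$, then \eqref{eq:T} gives $F(t)\leq2^{d-1}\Lambda\,(T(t)-t)\,J(t)$, and \eqref{eq:lambda} follows. Otherwise $\lambda(t)\geq\tau(t)/2$, and \eqref{eq:lambda} follows from $|f|\leq\Lambda$.

Now suppose that $\delta^2\geq8\Lambda s/c_1$. By \eqref{eq:lambda}, and since $f=0$ a.e.\ on $T_0$, the set $\{\lambda\leq s,\ |f|>\delta\}$ is covered up to a $\mu$-null set by the sets
\[
B_m:=\{x\in\Omega\setminus T_0:m<|f(x)|\leq2m,\ \tau(x)\leq s/(c_1m)\},\qquad m=2^j\delta,\ j\geq0 .
\]
Fix $m$, and put $\varepsilon:=s/(c_1m)$ and $r:=m/(2\Lambda)$. Then $\varepsilon\leq r/4$.

Consider an end of a ray such that the ray has a point of $B_m$ within distance $\varepsilon$ of that end. Since $\int fJ=0$, the function $f$ vanishes somewhere on the ray. So the ray has length at least $m/\Lambda=2r$. Measure arclength from the chosen end. On $(0,r)$ we have $m/2\leq|f|\leq3m$. Concavity gives $J(t)\leq2^{d-1}J(t')$ for $0<t\leq t'\leq r$. Hence
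\[
\int_0^\varepsilon J\leq\frac{2^d\varepsilon}r\int_{r/2}^rJ\leq\frac{Cs}{m^2}\int_{\cR}\one_{\{m/2\leq|f|\leq3m\}}J .
\]
Summing over the at most two ends, and integrating over the rays, we obtain
\[
|B_m|\leq Cs\int_{\{m/2\leq|f|\leq3m\}}f^{-2}\dd x .
\]
The sets on the right have bounded overlap as $m$ varies. Since $\mu(B_m)\leq\Lambda|B_m|$, summing over $m$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:match}}
We first bound the cost of a move near a ray. For $\mu$-a.e.\ $x$ and every $x'\in\R^d$,
\begin{equation}\label{eq:transverse}
I(x',T(x))\leq\min\Big\{2\|x'-x\|,\ \frac{\|x'-x\|^2}{\lambda(x)}\Big\},
\end{equation}
where the second entry is infinite if $\lambda(x)=0$. The first bound holds because $I(x,T(x))=0$. For the second, write $\lambda=\lambda(x)>0$. Let $x^\pm$ be the two points of the closed ray with $u(x^\pm)=u(x)\pm\lambda$. Then $x^-\in[x,T(x)]$, so $I(x^-,T(x))=0$. By the parallelogram law,
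\begin{align*}
I(x',T(x))\leq I(x^+,x')+I(x',x^-)&=\|x^+-x'\|+\|x'-x^-\|-2\lambda\\
&\leq2\sqrt{\lambda^2+\|x'-x\|^2}-2\lambda .
\end{align*}
This implies \eqref{eq:transverse}.

Next, $\mu$ is the image of the uniform law on the torus $(\R/2\mathbb Z)^d$ under a Lipschitz map $\Psi$. To construct $\Psi$, fold the torus onto the cube, and then apply the inverse of the triangular map whose $i$-th component is the conditional distribution function of $x_i$ given $x_1,\dots,x_{i-1}$ under $\mu$. These components are Lipschitz, and the derivative of the $i$-th one in $x_i$ is bounded below. So the inverse is Lipschitz.

Realize the samples as $X_i=\Psi(U_i)$ and $Y_j=T(\Psi(U_j'))$, with $U_i,U_j'$ independent and uniform on the torus. Let $\sigma$ be the lexicographically first permutation minimizing $\sum_jD_j^2$, where $D_j:=\dist(U_{\sigma(j)},U_j')$. The optimal quadratic matching of two uniform samples in a cube has expected average cost $O(h_n^2)$; see \cite{AKT,AST} for $d=2$ and \cite{GT} for $d\geq3$. Distances on the torus are no larger than those in a fundamental cube, so
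\[
\frac1n\sum_{j=1}^n\E D_j^2\leq Ch_n^2 .
\]
The variable $D_j$ is unchanged when all $2n$ points are translated together. It is thus a function of the positions of the other points relative to $U_j'$, and is independent of $U_j'$. By \eqref{eq:R} and \eqref{eq:transverse},
\[
b_n\leq C\int\frac1n\sum_{j=1}^n\E\min\Big\{D_j,\frac{D_j^2}{\lambda(x)}\Big\}\dd\mu(x)\leq C\int\min\Big\{h_n,\frac{h_n^2}{\lambda(x)}\Big\}\dd\mu(x).\qed
\]

\section{Auxiliary Results}\label{sec:aux}
The first lemma is a standard maximal inequality, stated so as to keep track of the mass of the support.

\begin{lemma}\label{lem:max}
Let $P_n$ be the empirical measure of $n$ independent points with law $P$. Let $\mathcal G$ be a class of measurable functions that vanish outside a set $E$ with $P(E)=a$. Suppose that, for some $K\geq1$, the class is uniformly bounded by $\delta\leq K$ and satisfies $\log\mathcal N(\varepsilon,\mathcal G)\leq K\varepsilon^{-(d-1)/2}$ for all $\varepsilon>0$. Then for $0\leq\beta\leq\min\{\frac12,\frac2{d-1}\}$,
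\[
\E\sup_{g\in\mathcal G}|(P_n-P)g|\leq C(d,K,\beta)\,n^{-\beta}a^{1-\beta},
\]
with an extra factor $\log n$ if $d=5$ and $\beta=\frac12$. If $d\leq4$, the left side is also at most $C(d,K)\,\delta^{(5-d)/4}\sqrt{a/n}$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_n$ be the sample. By symmetrization \cite[Lemma 2.3.1]{VW}, the left side is at most $\frac2n\E\sup_g|\sum_i\epsilon_ig(e_i)|$, with independent random signs $\epsilon_i$. Condition on the sample, and let $N$ be the number of its points in $E$. Only these points contribute. Dudley's chaining bound, stopped at a scale $\eta\in[0,\delta]$, bounds the conditional expectation of the supremum by
\[
C\Big(N\eta+\sqrt N\int_\eta^\delta\varepsilon^{-(d-1)/4}\dd\varepsilon\Big).
\]
For $d\leq4$, take $\eta=0$ to get $C\delta^{(5-d)/4}\sqrt N$. For $d\geq5$ and $N\geq1$, enlarge $\delta$ to $K$ and take $\eta=N^{-2/(d-1)}$. This gives $C\sqrt N\log(2N)$ if $d=5$, and $CN^{1-2/(d-1)}$ if $d\geq6$. Since $N$ is an integer with $0\leq N\leq n$, each bound is at most $CN^{1-\beta}$, with the stated logarithm in the exceptional case. Finally, $\E N^{1-\beta}\leq(na)^{1-\beta}$ by Jensen's inequality.
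\end{proof}

The second lemma is the counterpart of the estimate $\int e^{-I/\varepsilon}\dd(\mu\otimes\nu)\leq C\varepsilon^{(d-1)/2}$ in \cite{AG}. We prove it for an arbitrary $1$-Lipschitz function, by a change of variables of Minty type similar to the one used in \cite{CPT} for nondegenerate costs.

\begin{lemma}\label{lem:volume}
Let $u:\R^d\to\R$ be $1$-Lipschitz, and let $I(x,y)=\|x-y\|-u(x)+u(y)$. For all $M,\varepsilon>0$,
\[
\big|\{(x,y):\|x\|,\|y\|\leq M,\ I(x,y)\leq\varepsilon\}\big|\leq C(d,M)\,\varepsilon^{(d-1)/2}.
\]
\end{lemma}
\begin{proof}
Write $x=z+a$ and $y=z-a$, so that $\|z\|,\|a\|\leq M$. For fixed $z$, consider the compact set
\[
A_z:=\{a:\|a\|\leq M,\ I(z+a,z-a)\leq\varepsilon\},
\]
which contains a neighborhood of the origin. For $a,b\in A_z$,
\[
2\|a\|+2\|b\|-2\varepsilon\leq\big[u(z+a)-u(z-b)\big]+\big[u(z+b)-u(z-a)\big]\leq2\|a+b\|.
\]
It follows that
\[
2\big(\|a\|\|b\|-\langle a,b\rangle\big)=(\|a\|+\|b\|)^2-\|a+b\|^2\leq2\varepsilon(\|a\|+\|b\|).
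\]
Choose $b\in A_z$ of maximal norm, and let $e:=b/\|b\|$. Then $\|a\|-\langle a,e\rangle\leq2\varepsilon$ for every $a\in A_z$, and hence $\|a\|^2-\langle a,e\rangle^2\leq4M\varepsilon$. So $A_z$ lies in a cylinder of length $2M$ and radius $2\sqrt{M\varepsilon}$. Integrating over $z$ proves the claim.
\end{proof}

\end{document}
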